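\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The scale of codimension growth of solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-nilpotent solvable Lie algebra of any dimension over a field of characteristic~$0$. We prove that there are positive integers $q$ and $s$ such that the codimensions of $L$ satisfy $\ln(n!/c_n(L))\sim \frac ns\ln^{(q)}n$, where $\ln^{(q)}$ is the iterated logarithm. Thus every such algebra grows like one of the varieties $\mathbf A^q\mathbf N_s$. We also prove that the codimensions of $L$ are exponentially bounded if and only if the variety generated by $L$ does not contain Volichenko's variety $\mathbf{AN}_2$. Both results extend to Lie algebras with a solvable ideal of finite codimension and to their polynomial $H$-identities, for any finite dimensional Hopf algebra~$H$.
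\end{abstract}

\maketitle

\section{Introduction}

The codimensions of an associative PI-algebra are exponentially bounded by a theorem of A.~Regev~\cite{Regev}. In characteristic $0$ the base of the exponential is an integer, as S.A.~Amitsur conjectured and A.~Giambruno and M.V.~Zaicev proved~\cite{GZ}. The same integrality was established by M.V.~Zaicev~\cite{Zai} for finite dimensional Lie algebras, and by A.S.~Gordienko~\cite{Gor} for their graded identities and for a wide class of Hopf actions.

For infinite dimensional Lie algebras both statements fail, already for solvable algebras of derived length three. I.B.~Volichenko~\cite{Vol} showed that the variety $\mathbf{AN}_2$ has overexponential growth, and an exponent can be fractional~\cite{VZM}. V.M.~Petrogradsky~\cite{Pet97} introduced a scale for overexponential growth, with a discrete level and a real parameter on each level, and located the polynilpotent varieties on it. Arbitrary subvarieties have been treated only inside a few varieties. Those of $\mathbf N_s\mathbf A$ have integer exponents~\cite{MP}, the proper subvarieties of $\mathbf{AN}_2$ have exponential growth (see~\cite{Vol, Mis}), and there are gaps in the scale directly below $\mathbf{AN}_2$ and $\mathbf A^3$ for their own subvarieties~\cite{Pet99}. To our knowledge, it was not known whether a solvable variety can grow faster than every exponential and more slowly than $\mathbf{AN}_2$, whether its parameter can be fractional, or whether it can fall between two levels.

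We answer all three questions in the negative. So an integrality theorem in the spirit of Amitsur's conjecture holds for all solvable Lie algebras, and $\mathbf{AN}_2$ is the only obstruction to Regev's theorem among them.

\subsection{Codimensions and their growth}

Let $L$ be a Lie algebra over a field $F$ of characteristic $0$. Let $V_n$ be the space of multilinear Lie polynomials in $x_1,\dots,x_n$. The $n$th \textit{codimension} of $L$, and of the variety $\var L$ that it generates, is $c_n(L):=\dim V_n/(V_n\cap \Id(L))$. We denote by $\mathbf A$ the variety of Abelian Lie algebras and by $\mathbf N_s$ that of nilpotent Lie algebras of class at most $s$. The product $\mathbf{UV}$ consists of the algebras that have an ideal in $\mathbf U$ with quotient in $\mathbf V$. We write $\ln^{(q)}$ for the $q$-fold iterate of $\ln$. We call $L$ \textit{almost solvable} if it has a solvable ideal of finite codimension.

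\begin{theorem}\label{ThMain}
Let $L$ be a non-nilpotent almost solvable Lie algebra over a field of characteristic $0$. Then there exist $q,s\in\mathbb N$ such that
$$\lim_{n\to\infty}\frac{\ln\bigl(n!/c_n(L)\bigr)}{n\ln^{(q)}n}=\frac1s.$$
If $q=1$, then there are $C_1,C_2>0$ such that
$$C_1^n\,(n!)^{1-1/s}\le c_n(L)\le C_2^n\,(n!)^{1-1/s}\quad\text{for all }n\in\mathbb N.$$
\end{theorem}

For $q\ge2$ the theorem says that $c_n(L)=n!/(\ln^{(q-1)}n)^{n(1/s+o(1))}$. By~\cite{Pet97}, the variety $\mathbf A^q\mathbf N_s$ has the parameters $(q,s)$, so all pairs occur.

\begin{theorem}\label{ThCriterion}
The codimensions of an almost solvable Lie algebra $L$ over a field of characteristic $0$ are exponentially bounded if and only if $\mathbf{AN}_2\not\subseteq\var L$.
\end{theorem}

\begin{corollary}
In characteristic $0$, the variety $\mathbf{AN}_2$ is the unique minimal solvable variety of overexponential growth.
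\end{corollary}

\begin{remark}
We do not know whether these theorems hold for all Lie algebras with a nontrivial identity.
\end{remark}

\subsection{Polynomial $H$-identities}

For an $H$-module Lie algebra $L$, let $c_n^H(L)$ be the codimensions of its polynomial $H$-identities~\cite[Subsection~1.3]{Gor}.

\begin{theorem}\label{ThH}
Let $L$ be an almost solvable $H$-module Lie algebra over a field of characteristic $0$, where the image of the Hopf algebra $H$ in $\End_F(L)$ is finite dimensional. Then Theorems~\ref{ThMain} and~\ref{ThCriterion} hold for $c_n^H(L)$, with the same $q$ and $s$ as for $c_n(L)$.
\end{theorem}

\subsection{Notation and tools}

Long commutators are left-normed, and the variables are ordered by their indices. The letter $K$ stands for a positive constant that may change from line to line.

Let $\LL$ be the free Lie algebra over $\QQ$ on $x_1,x_2,\dots$, with derived series $D_0=\LL$, $D_{i+1}=[D_i,D_i]$. Let $P=\bigoplus_m P^m$ be its symmetric algebra. For a finite set $B$ of variables we write $\LL(B)$, $D_i(B)$, $P(B)$, etc.\ for the parts that are multilinear in $B$. We replace $B$ by $n$ when $B=\{x_1,\dots,x_n\}$. A \textit{monomial} is a multilinear Lie monomial with any arrangement of brackets.

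We use two results of B.~Gunby and D.~P\'alv\"olgyi~\cite[Theorems~3.2 and~3.4]{GP}. A partition of an ordered set \textit{contains} a partition $\tau$ if its restriction to some subset is order isomorphic to $\tau$.

\begin{enumerate}
\item[(GP1)] Let $\tau$ be a partition of $\{1,\dots,(s+1)M\}$ in which every block meets each of the $s+1$ consecutive intervals of length $M$ exactly once. Then at most $K^n n^{n(1-1/s)}$ partitions of $\{1,\dots,n\}$ do not contain $\tau$.
\item[(GP2)] Fix $e\ge1$ and $r\ge2$. Consider the tuples $(\sigma_1,\dots,\sigma_e)\in S_M^e$ for which there are no $i_1<\dots<i_r$ on which all $\sigma_j$ decrease. Their proportion in $S_M^e$ is at most $K^MM^{-M/e}$.
\end{enumerate}

In Section~\ref{SecFree} we show that, modulo a filtration, most variables of a monomial in a solvable Lie algebra can be brought to bounded depth. In Section~\ref{SecPoints} we attach a new variety to each point of the associated graded algebra of the algebra of multiplications. These varieties behave like logarithms of the given one. They give the lower bound in Section~\ref{SecLower}, and their identities give the relations needed for the upper bound in Section~\ref{SecUpper}. Section~\ref{SecAppl} completes the proofs.

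Several ideas are borrowed. The associated graded algebra was used by Yu.P.~Razmyslov~\cite{Raz} in the study of simple Lie algebras. The need for super points was discovered by A.~Snowden~\cite{Sno}. Lemma~\ref{LemForms} is a multilinear counterpart of the algebraic independence of forms of infinite strength~\cite{ESS}. The elimination of decreasing sequences goes back to V.N.~Latyshev~\cite{Lat}.

\section{Some properties of free solvable Lie algebras}\label{SecFree}

The first lemma is a standard form of Lazard elimination.

\begin{lemma}\label{LemLazard}
A multilinear Lie polynomial in $y_1,\dots,y_m$, $m\ge1$, and further variables $x_j$ is a linear combination of long commutators of $m$ elements of the form $[y_i,x_{j_1},\dots,x_{j_p}]$, $p\ge0$. In particular, $c_{n+1}(L)\le nc_n(L)$.
\end{lemma}
\begin{proof}
These elements generate a subalgebra that is an ideal. For the inequality take $m=n$ and one further variable.
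\end{proof}

\begin{lemma}\label{LemHead}
Let $i\ge1$ and $m\ge3$. A multilinear commutator of $2m$ monomials from $D_{i-1}$, of total degree $k$, lies modulo $D_{i+1}$ in the ideal $I$ generated by the monomials of $D_i$ of degree at most $3k/(m-1)$.
\end{lemma}
\begin{proof}
Put $t:=k/(m-1)\ge1$. At least $m$ of the entries have degree at most $t$. Apply Lemma~\ref{LemLazard} with $m$ such entries in place of the $y_i$. It remains to treat commutators $[b_1,\dots,b_m]$ in which every $b_a$ has the form $[d,x_{j_1},\dots,x_{j_p}]$ with $d\in D_{i-1}$ and $\deg d\le t$.

Modulo $D_{i+1}$ a commutator of $m$ elements of $D_{i-1}$ is symmetric in $b_3,\dots,b_m$. If its degree is at most $k$ and $\deg b_2>t$, we may therefore assume that $\deg b_3\le t$. We also have
\begin{equation}\label{EqJacobi}
[b_1,b_2,b_3,\dots]=[b_1,b_3,b_2,\dots]-[b_2,b_3,b_1,\dots].
\end{equation}
So it suffices to prove the following claim: a commutator $[b_1,\dots,b_m]$ of monomials from $D_{i-1}$ lies in $I+D_{i+1}$ if its degree is at most $k$, $b_1$ has the above form, and $\deg b_2\le t+1$.

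We use induction on the number $p$ for $b_1$. If $\deg b_2>t$, the last term of~\eqref{EqJacobi} lies in $I$. Hence we may assume that $\deg b_2\le t$. If $p=0$, then $[b_1,b_2]\in I$. If $b_1=[b,x]$, then
$$[b_1,b_2,\dots,b_m]=[[b,b_2,\dots,b_m],x]-\sum_{a=2}^m[b,b_2,\dots,[b_a,x],\dots,b_m],$$
and the induction hypothesis applies to every term.
\end{proof}

In the next lemma $g$, $u$, and $w_j$ denote monomials.

\begin{lemma}\label{LemList}
Let $\ell\in\mathbb N$ and $0<\varepsilon<1$. There is $C\in\mathbb N$ such that for every $k$ there is a list of monomials $\theta_1,\dots,\theta_N\in\LL(k)$, $N\le C^k$, with the following properties. Put $M_a:=D_\ell(k)+\sum_{b\le a}\QQ S_k\theta_b$. Then $M_N=\LL(k)$, and each $\theta=\theta_a$ satisfies \textup{(A)} and \textup{(B)} modulo $M_{a-1}$.
\begin{enumerate}
\item[(A)] There is a set $T$ of at least $(1-\varepsilon)k$ variables such that for every nonempty $Y\subseteq T$ we have $\theta\equiv g(Y;w_1,\dots,w_t)$ with $t\le C|Y|$.
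\item[(B)] For every real $h$ with $1\le h\le k$ there are disjoint sets of variables, called \emph{batches}, of sizes between $h$ and $Ch$, that cover at least $(1-\varepsilon)k$ variables. For each batch $Y$ we have $\theta\equiv g(u,w_1,\dots,w_t)$ with $t\le C$, where $u=u(Y)$ or $u=u(Y;w_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $i$ we construct such a list for $D_i$ modulo $D_{i+1}$. Writing these lists in the order $i=\ell-1,\dots,0$ gives the lemma. For $i=0$ the list is $x_1$ if $k=1$ and is empty otherwise.

Let $i\ge1$. Take the lists for $\LL$ modulo $D_i$, built for $\varepsilon/3$, with a constant $C_0$. A monomial obtained from one of their members $\theta_a$ by renaming the variables is called \textit{listed}, of \textit{index} $a$. Choose $m\ge3$ with $3/(m-1)\le\varepsilon/3$. The new list consists of the following monomials of degree $k$, taken up to renaming.

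First come the monomials $[w,d_1,\dots,d_p]$, where $w\in D_i$, $\deg w\le\varepsilon k/3$, and the $d_j$ are listed. They are ordered by increasing $p$ and then by increasing sum of indices. Next come the monomials $[d_1,\dots,d_p]$, $2\le p<2m$, where the $d_j$ are taken from the lists for $D_{i-1}$ modulo $D_i$. They are ordered by decreasing $p$ and then by increasing sum of indices. There are at most $2(8C_0)^k$ monomials in all.

By Lemma~\ref{LemHead}, modulo $D_{i+1}$ the span of the monomials of the first kind contains all commutators of $2m$ elements of $D_{i-1}$. If one entry in a commutator of $p$ elements of $D_{i-1}$ is replaced by an element of $D_i$, we get a combination of commutators of $p+1$ such elements. Hence the list generates $D_i(k)$ modulo $D_{i+1}$. Moreover, the chosen order permits two operations modulo the preceding members of the list. We may replace any $d_j$ by an element congruent to it as in (A) or (B). In a monomial of the first kind we may also permute the $d_j$, since the error has smaller $p$.

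Take $C\ge\max(16C_0,\ C_0+2m,\ 6m/\varepsilon)$. For (A), let $T$ be the union of the corresponding sets for the $d_j$, and let $Y\subseteq T$. In a monomial of the first kind, move the $d_j$ that meet $Y$ to the end and regard the initial part as a single argument $w_1$. In a monomial of the second kind, regard the $d_j$ that miss $Y$ as arguments. Applying (A) to the remaining $d_j$ gives $t\le C_0|Y|+2m$.

For (B), if $k\le Ch$, let all variables form one batch. Suppose that $k>Ch$. Take the batches of those $d_j$ that have degree at least $h$, and treat each of them as we treated $Y$ above. In a monomial of the first kind, also collect the other $d_j$ into groups of total degree in $[h,2h)$, leaving a remainder of total degree less than $h$. Each group is a batch, since it can be moved to the end. At most $2\varepsilon k/3+2mh\le\varepsilon k$ variables are not covered.
\end{proof}

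\section{Points, multilinear forms, and relations}\label{SecPoints}

\subsection{Families of varieties}

Our induction produces varieties over many extensions of the base field at once. We therefore fix $\ell\ge3$ and define a \textit{family} $\FF$ to be a set of varieties $\mathbf V_i\subseteq\mathbf A^\ell$ over fields $F_i$ of characteristic~$0$. Put $c_n(\FF):=\max_ic_n(\mathbf V_i)$. Let $\hat c_n(\FF)$ be the codimension in $\LL(n)$ of the space of rational polynomials that are identities in every $\mathbf V_i$. Then $c_n(\FF)\le\hat c_n(\FF)$.

The right multiplications on the free algebra of $\mathbf V_i$ generate a unital associative algebra. Filter it by the spans of products of at most $p$ multiplications, and let $R_i$ be the associated graded algebra. It is commutative, substitutions of Lie polynomials act on it, and $\dim R_i(n)=c_{n+1}(\mathbf V_i)$.

Put $S:=\prod_iF_i$ and $R(B):=\prod_iR_i(B)$. There are natural maps $P(B)\to R(B)$, and elements of $R$ in disjoint sets of variables can be multiplied. The $S$-module $R(n)$ is generated by $c_{n+1}(\FF)$ elements.

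Let $W$ be a superspace over $\QQ$ with countably many even and countably many odd basis vectors. Put
$$E:=\bigoplus_n\LL(n)\otimes_{\QQ S_n}W^{\otimes n},\qquad R[W]:=\bigoplus_nR(n)\otimes_{\QQ S_n}W^{\otimes n}.$$
Then $E$ is the free Lie superalgebra on $W$, and $R[W]$ is a supercommutative $S$-algebra. An element of $R(n)$ can be evaluated, by the sign rule, at homogeneous elements of $E$, and its value lies in $R[W]$.

A \textit{point} of $\FF$ is a homomorphism $\chi\colon R[W]\to\Omega$, where $\Omega$ is the field of fractions of the quotient of $R[W]$ by a prime ideal containing the odd part. Choose a parity for each variable of $B$. Let $\TT(B)$ be the $\Omega$-space of \textit{forms}: $\QQ$-multilinear $\Omega$-valued functions in which each variable ranges over the component of $E$ of the chosen parity. Evaluation followed by $\chi$ assigns a form $\chi_f\in\TT(B)$ to every $f\in\Omega\otimes\LL(B)$.

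Let $\TT^k(B)$ be the span of the products of at least $k$ forms in disjoint nonempty sets of variables. Put $\bar\TT(B):=\TT(B)/\TT^2(B)$.

\begin{lemma}\label{LemForms}
Suppose that $\sum_\pi T_\pi=0$ in $\TT(B)$, where $\pi$ runs over the partitions of $B$ with at least $k$ blocks and $T_\pi\in\bigotimes_{B'\in\pi}\TT(B')$. If $\pi$ has exactly $k$ blocks, then the image of $T_\pi$ in $\bigotimes_{B'\in\pi}\bar\TT(B')$ is zero.
\end{lemma}
\begin{proof}
Let $\pi=\{B_1,\dots,B_k\}$, and let $\varphi_j$ be any linear function on $\TT(B_j)$ that vanishes on $\TT^2(B_j)$. Apply $\varphi_1$ to a form on $B$, treating the variables outside $B_1$ as parameters. The result is a form on $B\setminus B_1$. Then apply $\varphi_2,\dots,\varphi_k$ in the same way.

Every $\pi'\ne\pi$ in the sum splits some $B_j$, and $T_{\pi'}$ becomes zero at the first such $j$. Hence $(\varphi_1\otimes\dots\otimes\varphi_k)(T_\pi)=0$.
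\end{proof}

Consider the multilinear polynomials $f\in\Omega\otimes\LL$ such that $\chi_f\in\TT^2$ for every choice of parities. This condition is preserved by renaming the variables and by substituting $[x,y]$ for $x$, where $y$ is new. It is therefore preserved by passing to $[f,y]$. So these $f$ are exactly the multilinear identities of a variety $\mathbf V_\chi\subseteq\mathbf A^\ell$ over $\Omega$. We denote the family of all $\mathbf V_\chi$ by $\FF'$.

\begin{lemma}\label{LemFree}
Let $L_\chi$ be the free algebra of $\mathbf V_\chi$. If $v\in\Omega\otimes P^m(n)$ has zero image in $\Omega\otimes_SR(n)$, then it has zero image in $\Sym^m(L_\chi)$. Consequently,
\begin{equation}\label{EqFree}
c_{dm+1}(\FF)\ge\frac{(dm)!}{m!\,(d!)^m}\,c_d(\FF')^m\quad\text{for all }d,m\in\mathbb N.
\end{equation}
\end{lemma}
\begin{proof}
Write $v=\sum_\pi v_\pi$, where $\pi$ records the sets of variables of the $m$ factors. For each choice of parities the forms defined by the $v_\pi$ add up to zero. The space $L_\chi(B')$ embeds into the direct sum of the spaces $\bar\TT(B')$ over all parities. Hence, by Lemma~\ref{LemForms}, $v_\pi$ has zero image in $\bigotimes_{B'\in\pi}L_\chi(B')$.

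It follows that $\dim\Sym^m(L_\chi)(n)\le\dim\Omega\otimes_SR(n)\le c_{n+1}(\FF)$. Counting the products of $m$ factors of degree $d$ gives~\eqref{EqFree}.
\end{proof}

Let $N_k(B)$ consist of the $f\in\LL(B)$ such that $\chi_f\in\TT^{k+1}(B)$ for all points and all parities. As above, these spaces are the multilinear parts of a T-ideal $N_k\supseteq D_\ell$. We have $\LL=N_0\supseteq N_1\supseteq\dots$, and $N_1$ consists of the rational identities of $\FF'$.

\begin{lemma}\label{LemNk}
For $k\ge1$ and $n\ge2$,
$$\dim\LL(n)/N_{k+1}(n)\le 2^nn^2\dim\LL(n-1)/N_k(n-1).$$
\end{lemma}
\begin{proof}
Split the variables into two nonempty sets $X$ and $Y$. Every $f\in\LL(n)$ lies in the ideal generated by the $[x,y]$ with $x\in X$, $y\in Y$. So we can write
\begin{equation}\label{EqCross}
f=\sum_{x\in X,\ y\in Y}f^X_{xy}([x,y],\dots),
\end{equation}
where $f^X_{xy}\in\LL(n-1)$ depends linearly on $f$. It suffices to show that $f\in N_{k+1}$ if all $f^X_{xy}$, for all $X$, lie in $N_k$.

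In that case $f\in N_k$, so $\chi_f=\sum T_\pi$ over partitions with at least $k+1$ blocks. Let $\pi$ have exactly $k+1$ blocks, and let $X$ be one of them. Then~\eqref{EqCross} gives a second expression of the same kind for $\chi_f$. In each of its terms some $x\in X$ and some $y\notin X$ share a block, so $\pi$ does not occur in it. Applying Lemma~\ref{LemForms} to the difference of the two expressions, we get $T_\pi\in\TT^{k+2}$.
\end{proof}

\subsection{Relations}

The next lemma is a version of~\cite[Theorem~1]{Sno}. We give a direct proof. For $f\in R(d)$ let $f^{\boxtimes N}$ be the product of $N$ copies of $f$ in disjoint variables.

\begin{lemma}\label{LemSuper}
If $f^{\boxtimes N}\ne0$ for all $N$, then the value of $f$ at distinct basis vectors of $W$ of suitable parities is not nilpotent.
\end{lemma}
\begin{proof}
Let $e_j^+$ and $e_j^-$ be the symmetrizer and the alternator on the $N$ copies of the $j$th variable. We need signs such that $e_1^\pm\cdots e_d^\pm f^{\boxtimes N}\ne0$ for all $N$. Indeed, this says precisely that the $N$th power of the corresponding value of $f$ is nonzero.

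We choose the signs one at a time. If such an expression vanishes for some $N$, it vanishes for all larger $N$. Suppose that the first $j-1$ signs have been chosen, and that both choices of the $j$th sign give zero for $N=N_0$. Take $N=N_0^2$ and $v:=e_1^\pm\cdots e_{j-1}^\pm f^{\boxtimes N}$. Then $v$ is annihilated by the symmetrizer and the alternator on any $N_0$ copies of the $j$th variable. So it is annihilated by the two-sided ideal that they generate in $\QQ S_N$. Every Young diagram of size $N$ has a row or a column of length at least $N_0$, so this ideal is $\QQ S_N$. Thus $v=0$, a contradiction.
\end{proof}

Call a multilinear polynomial $G(y_1,\dots,y_e;z_1,\dots,z_t)$ with $e\ge1$ \textit{admissible} if $G\in N_t$. The $y_j$ are its \textit{movable} variables and the $z_j$ are its \textit{fixed} variables.

\begin{lemma}\label{LemRelation}
If $G$ is admissible, there are $r\in\mathbb N$ and a nonzero function $\gamma\colon S_r^e\to\QQ$ such that
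\begin{equation}\label{EqRelation}
\sum_{\sigma\in S_r^e}\gamma(\sigma)\prod_{i=1}^rG(y_{1,\sigma_1(i)},\dots,y_{e,\sigma_e(i)};z_{1i},\dots,z_{ti})
\end{equation}
has zero image in $R$.
\end{lemma}
\begin{proof}
Let $\chi$ be a point. Among $t+1$ forms in disjoint sets of variables, one involves no $z_j$. Hence on homogeneous arguments
$$\chi_G=\sum_{\nu=1}^\rho T_\nu T'_\nu,$$
where $T_\nu$ depends on a nonempty set $J_\nu$ of movable variables and $T'_\nu$ depends on the other variables. Here we have collected all choices of parities, extending the forms by zero. We say that $\chi$ has complexity at most $\rho$.

Substitute homogeneous elements into the product in~\eqref{EqRelation} and apply $\chi$. We get a function of $\sigma$. It is a sign, determined by $\sigma$ and the parities, times a sum of $\rho^r$ functions, one for each choice of a term $\nu(i)$ in each factor. Such a summand does not change if we permute the arguments of $T_\nu$, as whole tuples, among the factors with $\nu(i)=\nu$. So it is right invariant under a subgroup of $S_r^e$ of order at least $r!/\rho^r$.

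There are at most $2^{(e+t)r}$ possible sign functions and at most $2^{e\rho}\rho^r$ possible subgroups. Thus, for all points of complexity at most $\rho$ and all substitutions, our function lies in the scalar extension of one rational space of dimension at most
$$2^{e\rho}\,2^{(e+t)r}\rho^{2r}(r!)^{e-1}.$$
For large $r$ this is less than $(r!)^e$. Choose $\gamma\ne0$ orthogonal to this space, and let $f_\rho$ be the image of~\eqref{EqRelation} in $R$. Every point of complexity at most $\rho$ annihilates all values of $f_\rho$.

Write $f_1,f_2,\dots$ in disjoint variables. Each $(f_1\cdots f_\rho)^{\boxtimes N}$ is again the image of an expression~\eqref{EqRelation} with $\gamma\ne0$. Suppose that none of them is zero. By Lemma~\ref{LemSuper}, for each $\rho$ some choice of parities makes the value of $f_1\cdots f_\rho$ non-nilpotent. By K\"onig's lemma, one choice works for all $\rho$. The values of the $f_\rho$ are then even and generate a multiplicative set without zero. The ideal generated by the odd part of $R[W]$ is nil, so some point is nonzero on this whole set. This is impossible, since that point has finite complexity.
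\end{proof}

Let $\GG$ be a finite set of admissible polynomials, and choose a relation~\eqref{EqRelation} for each of them. Multiplying by extra factors and renaming the variables, we may assume that these relations have a common $r=r(\GG)\ge2$ and that $\gamma(1,\dots,1)\ne0$.

Consider a product $b_1\cdots b_m\in P$ written in a definite order, where $b_i\in\LL(B_i)$ and the $B_i$ are disjoint. Its \textit{weight} is $\sum_ii\sum_{x_j\in B_i}2^j$.

\begin{lemma}\label{LemStraight}
Suppose that the factors $b_{i_1},\dots,b_{i_r}$, $i_1<\dots<i_r$, are values of the same $G\in\GG$ at monomials. Suppose that, for each $j$, the greatest variable of the $j$th movable argument decreases along $i_1,\dots,i_r$. Then the relation for $G$ expresses $b_1\cdots b_m$ as a linear combination of products of $m$ factors of greater weight.
\end{lemma}
\begin{proof}
In the other terms the $j$th movable arguments are permuted among these factors, for each $j$. The sums $\sum 2^a$ over the variables $x_a$ of these arguments strictly decrease. So, by the rearrangement inequality, every nontrivial permutation increases the weight.
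\end{proof}

\section{Lower bound}\label{SecLower}

Put $\lambda_0(x):=x$ and $\lambda_{q+1}(x):=\ln(1+\lambda_q(x))$, so that $\lambda_q(n)\sim\ln^{(q)}n$. Let $\mu_{0,s}(n):=1/(n-1)!$ for $n\le s$ and $\mu_{0,s}(n):=0$ for $n>s$. Define
$$\mu_{q+1,s}(n):=\sup_{d\in\mathbb N}\ \frac1{\lceil n/d\rceil!}\left(\frac{\mu_{q,s}(d)}d\right)^{\lceil n/d\rceil}.$$
We call a family $\FF$ \textit{$(q,s)$-large} if $c_n(\FF)\ge(n-1)!\,\mu_{q,s}(n)$ for all $n$. In particular, $\FF$ is $(0,s)$-large if and only if $c_s(\FF)\ne0$. Failure to be $(q,s)$-large is witnessed in a single degree, which will be important below.

\begin{lemma}\label{LemLower}
\begin{enumerate}
\item If $\FF'$ is $(q,s)$-large, then $\FF$ is $(q+1,s)$-large.
\item If $\FF$ is $(q,s)$-large for all $s$, then it is $(q+1,1)$-large.
\item We have $\mu_{1,s}(n)\ge K^{-n}(n!)^{-1/s}$, and $-\ln\mu_{q,s}(n)\le(1/s+o(1))\,n\lambda_q(n)$ for all $q\ge1$.
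\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{LemLazard}, $c_n(\FF)/(n-1)!$ does not increase. Apply~\eqref{EqFree} with $m=\lceil n/d\rceil$.

(2) We have $\mu_{1,1}(n)=1/n!\le\sup_s\mu_{0,s}(n)$. By induction, $\mu_{q+1,1}\le\sup_s\mu_{q,s}$.

(3) For $q=1$ take $d=s$. For $q\ge2$ take $d=\lceil\ln n\rceil$ and use induction, noting that $\ln(\lceil n/d\rceil!)=O(n)$.
\end{proof}

\section{Upper bound}\label{SecUpper}

Fix $q,s\in\mathbb N$ and a number $0<\alpha<1/s$. If $q=1$ and $s\ge2$, we also allow $\alpha=1/s$. Put
$$\omega(n):=n!\,e^{-\alpha n\lambda_q(n)}.$$
Since $\lambda_q(n)-\lambda_q(k)\le\ln(n/k)$ for $1\le k\le n$, we have
\begin{equation}\label{EqConv}
\binom nk\omega(k)\,\omega(n-k)\le2^n\omega(n).
\end{equation}

\begin{theorem}\label{ThUpper}
If $\FF'$ is not $(q-1,s+1)$-large, then $\hat c_n(\FF)\le K^n\omega(n)$. In particular, this bound holds if $\FF$ is not $(q,s+1)$-large.
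\end{theorem}

The second statement follows from the first by Lemma~\ref{LemLower}. We prove the theorem by induction on $q$, for all families at once. The main step is the following lemma.

\begin{lemma}\label{LemSpan}
Assume the hypothesis of Theorem~\ref{ThUpper}. There are finitely many relations~\eqref{EqRelation}, all valid in $R$, with the following property. Let $I$ be the ideal of $P$ generated by $D_\ell$ and by the values of these relations on $\LL$. Then $P(n)$ is spanned modulo $I$ by a collection of subspaces
$$v\,\LL(B_1)\cdots\LL(B_m),\qquad m\ge0,$$
where each $v$ is a product of Lie polynomials, and the sum of $\prod_i\omega(|B_i|)$ over the collection is at most $K^n\omega(n)$.
\end{lemma}

\begin{proof}[Proof for $q=1$]
Here $c_{s+1}(\FF')=0$. By Lemma~\ref{LemNk}, $N_t(s+t)=\LL(s+t)$ for all $t$. Thus every monomial with $s$ movable variables is admissible.

Put $\beta:=1-\alpha$. Then $\beta>0$, $\beta\ge1-1/s$, and $\omega(k)$ equals $k^{\beta k}$ up to an exponential factor. Apply Lemma~\ref{LemList} with $\varepsilon=\beta/2$. Let $\GG_1$ consist of the monomials with $s$ movable and at most $Cs$ fixed variables. Put
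$$r_1:=r(\GG_1)|\GG_1|,\qquad k_0:=2(2r_1+1)s/\beta.$$
By~\eqref{EqConv}, we may treat separately the products in which all factors have degree greater than $k_0$ and those in which all factors have degree at most $k_0$.

\smallskip
\textit{Factors of large degree.} It suffices to consider ordered products of listed monomials, of degrees $k_1,\dots,k_m>k_0$. Each factor has a set $T$ from (A). A \textit{chain} is a sequence of $s$-element subsets $Y_1>Y_2>\dots$ of the sets $T$ of factors $i_1<i_2<\dots$. Here $Y>Y'$ means that every element of $Y$ exceeds every element of $Y'$.

Suppose that there is a chain of length $r_1$. By (A), the pigeonhole principle, and Lemma~\ref{LemStraight}, the product is a combination of products that have greater weight, or the same weight and a smaller sum of indices. So the products without such chains span.

Take such a product. In each factor cut the ordered set $T$ into consecutive groups of $s$ variables, leaving fewer than $s$ variables over. The \textit{height} of a group is the greatest length of a chain of groups that ends in it. It is less than $r_1$. For each factor and each height, discard the lowest and the highest group of that height. Call a variable \textit{regular} if it lies in a remaining group. The $i$th factor has $e_i\le\varepsilon k_i+(2r_1+1)s\le\beta k_i$ irregular variables.

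Let $y$ and $y'$ be regular variables of the same height in factors $i<i'$. Let $Y$ be the highest group of this height in factor $i$, and $Y'$ the lowest one in factor $i'$. We cannot have $Y>Y'$, so
$$y<\min Y<\max Y'<y'.$$
Thus the regular variables of each height are distributed among the factors monotonically.

For given $k_i$, there are at most $K^n$ ways to choose the numbers $e_i$, the set of regular variables, their heights, and these monotone distributions. By the multinomial theorem, the number of ways to distribute the irregular variables is
$$\frac{(\sum_ie_i)!}{\prod_ie_i!}\le\prod_i(n/k_i)^{e_i}\le\prod_i(n/k_i)^{\beta k_i}.$$
Take the subspaces $\LL(B_1)\cdots\LL(B_m)$ for all partitions that arise. Multiplying by $\prod_i\omega(k_i)$ and summing over the compositions $(k_i)$ of $n$, we get at most $K^nn^{\beta n}$.

\smallskip
\textit{Factors of small degree.} Let $\GG_2$ consist of the monomials of degree at most $k_0$ with $s$ movable variables, and put $r_2:=r(\GG_2)|\GG_2|$. By Lemma~\ref{LemStraight}, it suffices to consider ordered products of monomials in which no $r_2$ factors, taken in their order, contain coordinatewise decreasing $s$-tuples of distinct variables. We show that the underlying set partitions avoid a fixed $\tau$ as in (GP1). Each partition carries at most $K^n$ products, so this will finish the proof.

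For $a\in\mathbb Z/(s+1)$ let $p_a\in\{0,\dots,s\}^{s+1}$ have $j$th coordinate $(j-a)\bmod(s+1)$, $0\le j\le s$. Then $p_{a+1}$ is less than $p_a$ in every coordinate except the $a$th. (This is Condorcet's cycle.) Put
$$Q_N:=\Bigl\{\sum_{b=0}^{N-1}(s+1)^bp_{a_b}\Bigm| a_b\in\mathbb Z/(s+1)\Bigr\}.$$
Every colouring of $Q_N$ with $N$ colours has $s+1$ points of one colour that are ordered like $p_0,\dots,p_s$ in each coordinate. Indeed, the top digit splits $Q_N$ into $s+1$ translates of $Q_{N-1}$. If the last colour occurs in all of them, take one point of that colour from each. Otherwise use induction.

Let $N:=r_2^{s+1}$ and $M:=|Q_N|$. Each coordinate maps $Q_N$ bijectively onto $\{0,\dots,M-1\}$. Let $\tau$ have the blocks $\{jM+1+\xi_j\mid0\le j\le s\}$ for $\xi\in Q_N$.

Suppose that our partition contains $\tau$. The order of the factors then gives a linear order on $Q_N$. Let $h_j(\xi)$ be the greatest length of a sequence that ends in $\xi$, increases in this order, and decreases in all coordinates other than the $j$th. We have $h_j(\xi)<r_2$. Colour $\xi$ by $(h_0(\xi),\dots,h_s(\xi))$ and take points $p'_0,\dots,p'_s$ of one colour as above. For some $a$, the point $p'_a$ precedes $p'_{a+1}$. Then $h_a(p'_{a+1})>h_a(p'_a)$, a contradiction.
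\end{proof}

\begin{proof}[Proof for $q\ge2$]
We assume Theorem~\ref{ThUpper} for $q-1$. Choose $\alpha'<1/s$ and $\varepsilon>0$ with $\alpha'(1-\varepsilon)\ge\alpha$, and take $C$ from Lemma~\ref{LemList}.

\smallskip
\textit{The relations.} The induction hypothesis for $\FF'$ bounds the codimensions of $N_1$. By Lemma~\ref{LemNk}, those of $N_{C+1}$ are at most
\begin{equation}\label{EqPrev}
k!\exp\bigl(-(1/s-o(1))\,k\lambda_{q-1}(k)\bigr).
\end{equation}
By Lemma~\ref{LemLower}, this is less than $(k-1)!\,\mu_{q-1,s+1}(k)$ for some $k\ge2$. Let $J\subseteq N_{C+1}$ be the T-ideal generated by $N_{C+1}(k)$ for this $k$ and by the identity of $\mathbf A^\ell$. Its variety is not $(q-1,s+1)$-large. So, by the induction hypothesis again, the codimensions of $J$ satisfy~\eqref{EqPrev}.

The T-ideal $J$ is spanned by the values of finitely many multilinear polynomials $f$ of degree at least $2$. Let $\GG$ consist of the polynomials $g(f,z_1,\dots,z_t)$, where $g$ is a monomial and $t\le C$. We declare the $z_j$ and at most one variable of $f$ to be fixed, in all possible ways, and the other variables to be movable. These polynomials lie in $N_{C+1}$, so they are admissible. Let $r:=r(\GG)$, and let $d$ be the greatest number of movable variables in $\GG$.

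\smallskip
\textit{A spanning set.} We may assume that $n$ is large. Put $h:=\ln n/\lambda_2(n)^2$. Call a factor \textit{small} if its degree is less than $h$, \textit{large} if its degree is at least $\sqrt n$, and \textit{medium} otherwise.

Let $\theta$ be a listed monomial of medium degree, with the batches given by (B). For a batch $Y$ consider the map $\QQ S_Y\to\LL/J$, $\sigma\mapsto\sigma u$, where $w_0$ is replaced by a new variable. Choose a basis of $\QQ S_Y$ that consists of a basis of the kernel and a set $\Sigma_Y$ of permutations. Since $\lambda_{q-1}(h)\sim\lambda_q(n)$, the bound~\eqref{EqPrev} for $J$ gives
\begin{equation}\label{EqBatch}
|\Sigma_Y|\le|Y|!\,e^{-\alpha'|Y|\lambda_q(n)}.
\end{equation}
The medium factors are spanned by the elements $\pi\bigl(\prod_Ye_Y\bigr)\theta$. Here $e_Y$ belongs to the chosen basis, and $\pi$ is a renaming of the variables that is increasing on each batch. We call $Y$ \textit{active} if $e_Y$ lies in the kernel.

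Let $Y$ be active. By (B), modulo listed monomials of smaller index the factor is a combination of values of polynomials $G\in\GG$ at monomials. The movable arguments involve only variables of $\pi Y$, because we fix the argument of $f$ that contains $w_0$. A \textit{marking} of $Y$ is a choice of $G\in\GG$ and of a tuple of distinct variables of $\pi Y$, one for each movable variable of $G$. Each term of the combination defines a marking: take the greatest variables of its movable arguments.

Now take an ordered product whose medium factors have this form. Number its active batches consecutively, factor by factor. Divide them into \textit{rounds} according to the residue of their number modulo $\lceil\sqrt n\,\rceil$. The batches of one round lie in distinct factors. Call a marking of all batches of a round \textit{bad} if no $r$ of them have the same $G$ and coordinatewise decreasing tuples.

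Suppose that some round has no bad marking. Expand the factors along the batches of this round, and apply Lemma~\ref{LemStraight} to each term. The product becomes a combination of products that have greater weight, or the same ordered partition and a smaller sum of indices. Hence $P(n)$ is spanned modulo $I$ by the products in which every round has a bad marking. This condition concerns only the ordered product of the medium factors.

\smallskip
\textit{Counting.} We let $v$ be the product of the small and the medium factors, with the small ones being monomials. We let the $B_i$ be the sets of variables of the large factors. Consider the factors of one of the three kinds, on a given set of $N$ variables. It suffices to show that they contribute at most
\begin{equation}\label{EqGoal}
K^nN!\,e^{-\alpha N\lambda_q(n)}.
\end{equation}
Indeed, the lemma then follows by summing over the ways to split the variables into three sets.

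The large factors contribute at most $2^NN!\,e^{-\alpha N\lambda_q(\sqrt n)}$. This is enough, because $\lambda_q(\sqrt n)\ge\lambda_q(n)-\ln2$ for $q\ge2$.

The number $m$ of small factors is at least $N/h$. They commute, so they give at most $K^NN!/m!$ products. This is enough too, since
$$1/m!\le e^{\sqrt n}\,n^{-m/2}\le e^{\sqrt n}\,e^{-N\lambda_2(n)^2/2}.$$

For the medium factors fix their degrees, their listed monomials, and the set of active batches. There are at most $K^N$ choices. Let $a$ be the number of active batches. Distribute the $N$ variables over the $N$ places uniformly at random, and let $\delta$ be the probability that every round has a bad marking. This event depends only on the sets $\pi Y$. So, by~\eqref{EqBatch}, the number of products is at most
\begin{equation}\label{EqMedium}
\delta\,N!\exp\Bigl(-\alpha'\lambda_q(n)\sum_{Y\text{ not active}}|Y|\Bigr).
\end{equation}
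The sum here is at least $(1-\varepsilon)N-Cha$. If $a<n^{9/10}$, then $Cha\lambda_q(n)=o(n)$, and~\eqref{EqGoal} follows.

Let $a\ge n^{9/10}$. Then each round has $M\ge n^{1/3}$ batches. There are at most $(Kh^d)^a$ ways to choose polynomials $G$ and marked places in all active batches. Fix one of them. Relative orders on disjoint sets of places are independent. If $M_G$ batches of a round carry the polynomial $G$, then by (GP2) its marking is bad with probability at most
$$\prod_GK^{M_G}M_G^{-M_G/d}\le K^M(M/|\GG|)^{-M/d}.$$
Therefore
$$\delta\le\bigl(Kh^dn^{-1/(3d)}\bigr)^a\le e^{-Cha\lambda_q(n)},$$
because $h\lambda_q(n)=o(\ln n)$. Together with~\eqref{EqMedium} this gives~\eqref{EqGoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThUpper}]
We work in the direct product of the free algebras of the $\mathbf V_i$, and we denote rational polynomials and their images by the same letters. We must bound the rational dimension of the image of $\LL(n)$, so we keep track of the coefficients from $S$.

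Let $U_p$ be the $\QQ$-span of the products of at most $p$ multiplications by elements of $\LL$, and let $U:=\bigcup_pU_p$. Each relation from Lemma~\ref{LemSpan}, read as an operator, lies in $SU_{r-1}$. There are finitely many relations, so the coefficients involved lie in a finite dimensional $\QQ$-subspace $S_0\subseteq S$ containing $1$. Hence every multilinear element of $I\cap P^p$, read as an operator, lies in $S_0U_{p-1}$.

We prove the following by induction on $j\ge1$. There are subspaces $Z(B)\subseteq\LL(B)$ with $\dim Z(B)\le K^{|B|}\omega(|B|)$, and an increasing polynomial $\psi$ with integer coefficients, such that
\begin{equation}\label{EqLayer}
\LL(B)\subseteq S_0^{\psi(|B|)}\bigl(Z(B)+D_j(B)\bigr).
\end{equation}
For $j=\ell$ this proves the theorem, since the image of $D_\ell$ is zero and $\dim S_0^k$ grows polynomially in $k$. For $j=1$ it is trivial.

Assume~\eqref{EqLayer} for $j$. Let $I_j$ be the ideal of $U$ generated by the multiplications by elements of $D_j$. Let $Z'(n)$ be the span of the operators corresponding to the subspaces $vZ(B_1)\cdots Z(B_m)$ from Lemma~\ref{LemSpan}. Then $\dim Z'(n)\le K^n\omega(n)$, and
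$$U_p(n)\subseteq S_0^{n\psi(n)+1}\bigl(Z'(n)+I_j(n)+U_{p-1}(n)\bigr).$$
Iterating this at most $n$ times, we get $U(n)\subseteq S_0^{\psi_1(n)}(Z'(n)+I_j(n))$ for a polynomial $\psi_1$.

Let $D_j(n;k)$ be the span of the multilinear elements $[b,b']u$, where $b,b'\in D_{j-1}$, $\deg[b,b']\le k$, and $u\in U$. First rewrite $u$ by the last inclusion, using $D_jI_j\subseteq D_{j+1}$. Then rewrite $b$ and $b'$ by~\eqref{EqLayer}. The terms in which one of them is replaced by an element of $D_j$ lie in $D_j(n;k-1)$. Thus, for a polynomial $\psi_2$ independent of $k$,
$$D_j(n;k)\subseteq S_0^{\psi_2(n)}\bigl(Z''(n)+D_{j+1}(n)+D_j(n;k-1)\bigr),$$
where $Z''(n):=\sum[Z(B),Z(B')]\,Z'(B'')$ over the decompositions $\{x_1,\dots,x_n\}=B\sqcup B'\sqcup B''$. By~\eqref{EqConv}, $\dim Z''(n)\le K^n\omega(n)$.

We have $D_j(n;n)=D_j(n)$ and $D_j(n;1)=0$. So at most $n$ iterations give~\eqref{EqLayer} for $j+1$, with $Z+Z''$ in place of $Z$.
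\end{proof}

For $q=s=1$, Theorem~\ref{ThUpper} gives only $c_n\le n^{o(n)}$. The next lemma improves this.

\begin{lemma}\label{LemExp}
Let $L\in\mathbf A^\ell$. Suppose that for every $\beta>0$ there is $K$ with $c_n(L)\le K^nn^{\beta n}$. Then $c_n(L)$ is exponentially bounded.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{LemList} with $\varepsilon=1/2$. Taking $\beta=1/(2C+2)$, we find $r$ such that $c_p(L)<r!$ for all $p\le(C+1)r$.

Let $n\ge2$ and $V:=V_n/(V_n\cap\Id(L))$. The list gives a filtration of $V$ with at most $C^n$ factors. Let $\theta$ be the generator of one of them, and shrink its set $T$ from (A) to size $\lceil n/2\rceil$.

For each $Y\subseteq T$ of size $r$, the elements $\sigma\theta$, $\sigma\in S_Y$, are linearly dependent in this factor, by (A) and the choice of $r$. After multiplying by a permutation, we may assume that the dependence involves $\theta$ itself. So if $\pi\in S_T$ decreases on some $r$-element subset, then $\pi\theta$ is a combination of elements $\pi'\theta$ with $\pi'$ lexicographically smaller. By Dilworth's theorem, $\dim FS_T\theta\le r^{2n}$.

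Let $T'$ be the complement of $T$, and put $Z:=F(S_T\times S_{T'})\theta$. Every irreducible $FS_T$-submodule of $Z$ has dimension at most $r^{2n}$. Apply Lemma~\ref{LemLazard} with the variables of $T'$ as the $y_i$. It shows that $V$ is generated as an $FS_T$-module by at most $2^nc_{\lfloor n/2\rfloor}(L)$ elements. So an irreducible module of dimension $\delta$ occurs in $V$, and hence in $Z$, at most $2^nc_{\lfloor n/2\rfloor}(L)\,\delta$ times. There are at most $2^n$ irreducible modules, so
$$\dim Z\le4^nr^{4n}c_{\lfloor n/2\rfloor}(L).$$
The whole factor is a sum of at most $2^n$ translates of $Z$. Thus $c_n(L)\le(8Cr^4)^nc_{\lfloor n/2\rfloor}(L)$, and by induction $c_n(L)\le(8Cr^4)^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain} for solvable $L$]
Let $L\in\mathbf A^\ell$ and $\FF:=\{\var L\}$. Since $L$ is not nilpotent, $\FF$ is $(1,1)$-large. By~\cite{Pet97},
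$$c_n(\mathbf A^\ell)=\frac{n!}{(\ln^{(\ell-2)}n)^n}\,(1+o(1))^n.$$
So, by Lemma~\ref{LemLower}(3), $\FF$ is not $(q,1)$-large for $q\ge\ell$. Take the greatest $q$ for which it is. By Lemma~\ref{LemLower}(2), there is $s$ such that $\FF$ is $(q,s)$-large but not $(q,s+1)$-large.

The lower bounds now follow from Lemma~\ref{LemLower}(3). The upper bounds follow from Theorem~\ref{ThUpper}, together with Lemma~\ref{LemExp} when $q=s=1$.
\end{proof}

\section{Applications and the criterion for exponential growth}\label{SecAppl}

\subsection{The variety $\mathbf{AN}_2$}

\begin{proof}[Proof of Theorem~\ref{ThCriterion} for solvable $L$]
The condition is necessary by~\cite{Vol}. Suppose that $L\ne0$ satisfies a multilinear identity $f$ that fails in $\mathbf{AN}_2$. Put $\FF:=\{\var L\}$. By Theorem~\ref{ThUpper} and Lemma~\ref{LemExp}, it suffices to prove that $c_2(\FF')=0$.

Let $N$ be the free algebra of $\mathbf N_2$. Let $\mathfrak a$ be the ideal of the free associative algebra that consists of the polynomials acting as zero, by right multiplications, on the free algebra of $\var L$. For each variable $x_i$ of $f$ write $f=x_iu_i$ with $u_i$ associative. Then $u_i\in\mathfrak a$.

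By the Magnus--Shmelkin theorem (see~\cite{Bah}), the map $x_i\mapsto x_i+e_i$ embeds the free algebra of $\mathbf{AN}_2$ into the split extension of $N$ by the free $U(N)$-module with basis $e_i$. It sends $f$ to $f(x)+\sum_ie_iu_i$. If all $u_i$ vanished in $U(N)$, this element would be zero. Hence $\mathfrak a$ contains a multilinear $u$ with nonzero image in $U(N)$.

Regard this image as a polynomial in the $x_i$ with coefficients in the central subalgebra $\Sym([N,N])$. If its degree is positive, then commuting with a new variable $y$ lowers the degree by exactly one. Indeed, on the leading part this operation acts as $\sum_i[x_i,y]\,\partial/\partial x_i$. So we may assume that $u=u(x_1,\dots,x_{2m})$ and that its image is a nonzero element $p\in\Sym^m([N,N])$.

Take new variables $a_1,\dots,a_{2m}$. Let $w\in\mathfrak a$ be obtained from $ua_1\cdots a_{2m}$ by alternating each pair $\{x_i,a_i\}$. Expand $w$ in symmetrized products of Lie polynomials. By the alternation, $x_i$ and $a_i$ cannot both be factors of degree one in a term. So each term has at most $2m$ factors of degree one, and hence at most $3m$ factors in all.

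It follows that the component $v\in F\otimes P^{3m}$ of $w$ vanishes in $R$. The image of $v$ in $\Sym^{3m}(N)$ is the alternation of $p\,a_1\cdots a_{2m}$. It is nonzero, because only one of its terms is divisible by $a_1\cdots a_{2m}$.

If $c_2(\mathbf V_\chi)\ne0$ for some point $\chi$, then $\Omega\otimes_FN$ is a quotient of $L_\chi$. This contradicts Lemma~\ref{LemFree}.
\end{proof}

\subsection{Almost solvable algebras and $H$-codimensions}

\begin{proof}[Proof of Theorems~\ref{ThMain} and~\ref{ThCriterion} in general]
Let $L_0$ be a solvable ideal of $L$ of codimension $b\ge1$, and fix a basis of a complement. A multilinear polynomial is an identity of $L$ if it vanishes whenever each variable either ranges over $L_0$ or equals one of the basis elements. There are $(b+1)^n$ such types of substitution.

Consider a type in which $k\ge1$ variables range over $L_0$. By Lemma~\ref{LemLazard}, the resulting maps $L_0^k\to L$ span a space of dimension at most $(2b)^nc_k(L_0)$. For $k=0$ the values span a space of dimension at most $b^n$. Hence
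$$c_n(L_0)\le c_n(L)\le K^n\max\bigl(1,c_1(L_0),\dots,c_n(L_0)\bigr).$$
In particular, $c_n(L)$ is exponentially bounded if $c_n(L_0)$ is. This gives Theorem~\ref{ThCriterion}, and also Theorem~\ref{ThMain} in the exponential case.

In the other cases, \eqref{EqConv} and the bound $\omega(j)\ge K^{-j}$ give $\omega(k)\le K^n\omega(n)$ for $k\le n$. So $L$ satisfies the same estimates as $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThH}]
Let $m$ be the dimension of the image of $H$ in $\End_F(L)$. By~\cite[Lemma~2]{Gor}, we have $c_n(L)\le c_n^H(L)\le m^nc_n(L)$.
\end{proof}

By the translations in~\cite[Section~7]{Gor}, Theorem~\ref{ThH} covers graded codimensions and $G$-codimensions for every finite group $G$. We end with an example of the use of Theorem~\ref{ThCriterion}.

\begin{example}
Let an almost solvable Lie algebra $L$ satisfy a standard Lie identity
$$\sum_{\sigma\in S_{2m}}(\sign\sigma)\,[x_0,x_{\sigma(1)},\dots,x_{\sigma(2m)}]\equiv0.$$
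Then $c_n(L)$ is exponentially bounded.
\end{example}
\begin{proof}
Let $N$ be the free algebra of $\mathbf N_2$. In $U(N)$ the standard polynomial of degree $2m$ is a nonzero multiple of the Pfaffian of the matrix $([x_i,x_j])$. So the identity fails in the split extension of $N$ by the module $U(N)$, which belongs to $\mathbf{AN}_2$.
\end{proof}

\end{document}
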